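\documentclass[conference,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\cX{{\mathcal X}}
\def\bE{{\mathbb E}}
\def\bP{{\mathbb P}}
\def\CFB{C_{\mathsf{FB}}}

\title{The Feedback Capacity of the Ising Channel with Large Alphabet to Within 0.005 Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The feedback capacity of the $q$-ary Ising channel is known for $q\le 8$. For larger alphabets the known bounds drift apart, and their gap tends to $3/4$ bit. We give a one-parameter formula and prove that it lies within $0.005$ bit of the feedback capacity for every $q\ge9$. For $q\ge52$ the formula reads $\frac14\log\big(q(q-1)^2\big)-\kappa$, with an explicit constant $\kappa=0.3221\ldots$. In this range it is an upper bound, and it exceeds the capacity by at most $0.15/(q-2)$. We deduce that the capacity is $\frac34\log q-\kappa+O(1/q)$, both with and without feedback. We also prove that neither the coding scheme that is optimal for $q\le8$ nor the Q-graph upper bound of Aharoni, Sabag and Permuter is tight for any $q\ge9$. An exact expression for $q\ge 9$ remains open.
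\end{abstract}

\section{Introduction}
The Ising channel of Berger and Bonomi \cite{BB} outputs its current input or its previous one, according to a fair coin. Elishco and Permuter \cite{EP} found its feedback capacity for a binary alphabet, and Sharov and Roth \cite{SR} studied biased coins. Aharoni, Sabag and Permuter \cite{ASP} solved all alphabet sizes $q\le8$. They used reinforcement learning to guess a Q-graph \cite{SPP}, and certified it with the duality bound \cite{HSAP}. For $q>8$ they obtained an upper bound whose tightness they left open, as well as the estimate $\frac34\log\frac q2\le\CFB\le\frac34\log q$. The recent monograph \cite[Sec.~4.6.4]{Mono} gives the capacity in the same range $q\le8$, and we know of no later improvement.

In this work, we determine the feedback capacity of all the remaining alphabets to within $0.005$ bit, with an error that vanishes as $O(1/q)$. The method is to cut the output sequence at its repeated symbols. The cutting rule comes from the Q-graph that is used in \cite{ASP} for $q\le8$. The new ingredient is a family of linear inequalities that the length of a piece must satisfy, whatever the encoder does. These inequalities reduce the converse to a concave problem in one integer-valued random variable. They also point to an input policy that nearly meets the converse.

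Section \ref{sec:pre} fixes the notation and recalls the known bounds, and Section \ref{sec:main} states our results. Section \ref{sec:blocks} develops the decomposition of the output, which Section \ref{sec:bounds} turns into bounds. Section \ref{sec:disc} discusses what remains open. The longer computations are in the appendices.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
We write $\log$ for the binary logarithm and $\ln$ for the natural one. The variable $G_r$ is geometric, $\bP(G_r=k)=(1-r)r^{k-1}$ for $k\ge1$, and $G=G_{1/2}$. Primes on $G$ denote independent copies. For a random positive integer $K$ with finite mean, let
\[
D(K)=D_{KL}(P_K\|P_G)=\bE K-H(K).
\]
We use the abbreviations $L=\log(q-1)$ and $\Lambda=\log\frac{(q-1)^2}{8q}$, and the constants
\[
\kappa=\frac14\sum_{k\ge1}k2^{-k-1}\log k=0.322132\ldots,\qquad
\sigma=\sum_{k\ge1}2^{-k}\log k=0.732649\ldots.
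\]
The first series also occurs in the study of the deletion channel \cite{KM}.

\subsection{Ising Channel}
Inputs, outputs and states belong to an alphabet $\cX$ of size $q$. The state before time $t$ is $S_{t-1}=X_{t-1}$, where $X_0=s_0$ is known to both terminals. An independent fair coin $W_t$ selects $Y_t=X_t$ or $Y_t=X_{t-1}$. We say that there is a \emph{change} at time $t$ if $X_t\ne X_{t-1}$, and that $X_t$ is \emph{hidden} if $X_t\ne Y_t$. A hidden input can only come from a change, and a change produces one with probability $1/2$.

\subsection{Feedback Capacity}
A \emph{policy} is a sequence of kernels $p(x_t|s_{t-1},y^{t-1})$. The Ising channel is unifilar and strongly connected, so the following result applies.
\begin{theorem}[{\cite[Theorem 1]{PCVW}}]
For a strongly connected unifilar finite state channel whose initial state is known to both terminals, $\CFB=\lim_n\frac1n\max I_n$. Here $I_n=\sum_{t=1}^nI(X_t,S_{t-1};Y_t|Y^{t-1})$, and the maximum is over policies.
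\end{theorem}
Given $(X_t,S_{t-1})$, the output has entropy one if there is a change, and zero otherwise. Hence, with $N_n$ the number of changes up to time $n$,
\begin{equation}\label{eq:In}
I_n=H(Y^n)-\bE N_n .
\end{equation}

\subsection{Known Bounds}
Let $R_0(q)=\frac12\log\frac1p$, where $p\in(0,1)$ solves $(1-p)^4=(q-1)^4p^3$. Let $U_0(q)=\log\lambda$, where $\lambda>0$ solves $4\lambda^2=(q-1)\lambda+4q$. After a change of variable, Theorems 3--6 of \cite{ASP} give $\CFB=R_0(q)$ for $q\le8$, and
\begin{equation}\label{eq:old}
\max\Big\{R_0(q),\tfrac34\log\tfrac q2\Big\}\le\CFB\le\min\Big\{U_0(q),\tfrac34\log q\Big\},\qquad q\ge9 .
\end{equation}

\section{Main Results}\label{sec:main}
We first give the formula that covers all $q\ge9$. We then sharpen it for large alphabets and settle the tightness of $R_0$ and $U_0$. For $0\le\beta\le\frac12$, define
\[
g(\beta)=\sum_{k\ge1}2^{-k}\big(1+\beta(k-2)\big)\log\big(1+\beta(k-2)\big),
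\]
and let
\begin{equation}\label{eq:F}
F(q)=\max_{0\le\beta\le1/2}\frac{\log q+(1+2\beta)\log(q-1)-2\beta-g(\beta)}{3+2\beta}.
\end{equation}

\begin{theorem}[All alphabet sizes]\label{thm:all}
For every $q\ge9$, the feedback capacity of the Ising channel satisfies
\[
|\CFB-F(q)|\le0.005 .
\]
\end{theorem}

\begin{theorem}[Large alphabets]\label{thm:large}
For $q\ge52$ we have $F(q)=\frac14\log\big(q(q-1)^2\big)-\kappa$, and
\[
F(q)-\frac{0.15}{q-2}\le\CFB\le F(q).
\]
The expression for $F(q)$ and the left inequality already hold for $q\ge33$. Moreover, for $q\ge3$ the capacity $C$ without feedback is at least $\frac34\log(q-2)-\kappa$. Therefore, both $C$ and $\CFB$ equal $\frac34\log q-\kappa+O(1/q)$.
\end{theorem}
Theorems \ref{thm:all} and \ref{thm:large} are proved in Section \ref{sec:bounds}. Their lower bounds on $\CFB$ come from the policy in Algorithm \ref{alg}.

\begin{theorem}[The earlier bounds are strict]\label{thm:strict}
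For every $q\ge9$, we have $R_0(q)<\CFB<U_0(q)$.
\end{theorem}
The proof is in Appendix \ref{app:strict}. The right inequality answers the question left open in \cite{ASP}. The left one confirms, for every $q\ge9$, the assertion in \cite{ASP} that the scheme for $q\le8$ ceases to be optimal.

Table \ref{tab:cmp} compares the bounds. For $9\le q\le12$, the two sides of \eqref{eq:old} already differ by less than $0.01$, and the main new information there is Theorem \ref{thm:strict}.

\begin{table}[h]
\caption{Intervals that contain $\CFB$, in bits}\label{tab:cmp}
\centering
\begin{tabular}{|c|c|c|}
\hline
$q$ & From \eqref{eq:old} & With Theorems \ref{thm:all} and \ref{thm:large}\\ \hline
16 & $[2.630,\ 2.654]$ & $[2.647,\ 2.654]$\\
32 & $[3.312,\ 3.424]$ & $[3.399,\ 3.411]$\\
64 & $[3.988,\ 4.256]$ & $[4.1640,\ 4.1666]$\\
256 & $[5.330,\ 6.000]$ & $[5.6744,\ 5.6751]$\\
1024 & $[6.750,\ 7.500]$ & $[7.1770,\ 7.1772]$\\ \hline
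\end{tabular}
\end{table}

\begin{algorithm}[h]
\caption{Input policy with parameters $\beta\in[0,\frac12]$ and $\theta\in\{0,\frac1{2q-1}\}$}\label{alg}
\begin{algorithmic}
\STATE Let $s$ be the state and $y$ the last output. Blocks are defined in Section \ref{sec:blocks}.
\IF{a new block begins}
\STATE With probability $2\beta$ send a uniform symbol of $\cX\setminus\{s\}$; otherwise send $s$
\ELSIF{$s=y$}
\STATE With probability $\theta$ send $s$; otherwise send a uniform symbol of $\cX\setminus\{s\}$
\ELSE
\STATE Send a uniform symbol of $\cX\setminus\{s,y\}$
\ENDIF
\end{algorithmic}
\end{algorithm}

\section{Formulating the Feedback Capacity in Terms of Blocks}\label{sec:blocks}
In this section we define the blocks and find the constraints that they obey. We then derive one converse and one achievability statement.

\subsection{Blocks}
Read the outputs from left to right, and end a \emph{block} as soon as two consecutive outputs inside it agree. The next block starts with the next output. A block therefore has the form
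\[
B=(Y_1,\dots,Y_K,Y_K),\qquad Y_{j+1}\ne Y_j\ \text{ for } j<K,
\]
and its length is $K+1$. Inside a block we count time from $1$. All probabilities and entropies that refer to a block are conditioned on the realization of the outputs before it.

A \emph{return} occurs at time $j+1\ge2$ of a block if $X_j$ is hidden and $X_{j+1}=Y_j$. Let $N$ and $N^{\rm ret}$ count the changes and the returns in a block. We call the law of $K$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\bP(K>j)-\bP(K=j)\le2^{-j}\qquad\text{for all }j\ge1 .
\end{equation}
By induction, an admissible law satisfies $\bP(K\ge j)\le(j+1)2^{-j}$, and so $\bE K\le3$.

\begin{lemma}\label{lem:block}
Under any policy, the law of $K$ is admissible and $\bE N=2(\bE K-1)+\bE N^{\rm ret}$.
\end{lemma}
\begin{proof}
The event $\{K\ge j\}$ is determined by $Y^j$, and it says that time $j+1$ belongs to the block. Let $M_j$ be its probability, and put
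\begin{align*}
b_j&=\bP(K\ge j,\,X_j\ne Y_j), & a_j&=\bP(K\ge j,\,X_j=Y_j,\,X_{j+1}\ne X_j),\\
c_j&=\bP(K\ge j,\,X_j\ne Y_j,\,X_{j+1}\ne X_j), & d_j&=\bP(K\ge j,\,X_j\ne Y_j,\,X_{j+1}=Y_j).
\end{align*}
Suppose that $K\ge j$. If $X_j=Y_j$, then $K>j$ exactly when there is a change and the coin selects $X_{j+1}$, which is then not hidden. If $X_j$ is hidden, then $K>j$ unless there is a return and the coin selects $X_{j+1}$. Therefore
\[
M_{j+1}=\tfrac12a_j+b_j-\tfrac12d_j,\qquad b_{j+1}=\tfrac12c_j\le\tfrac12b_j,\qquad b_1=\tfrac12\bP(X_1\ne X_0)\le\tfrac12 .
\]
Since $a_j\le M_j-b_j$, we get $2M_{j+1}-M_j\le b_j\le2^{-j}$, which is \eqref{eq:adm}. Finally,
\[
\bE N=2b_1+\sum_{j\ge1}(a_j+c_j)=\sum_{j\ge1}(a_j+2b_j)=2\sum_{j\ge1}M_{j+1}+\sum_{j\ge1}d_j .\qedhere
\]
\end{proof}

There are $q(q-1)^{k-1}$ blocks with $K=k$. Hence the \emph{deficiency}
\[
\delta=\log q+(\bE K-1)L-H(B|K)
\]
is nonnegative. Lemma \ref{lem:block} and the relation $\Lambda=2L-\log q-3$ give the identity
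\begin{equation}\label{eq:id}
H(B)-\bE N=(L-1)(\bE K+1)-\Lambda-D(K)-\delta-\bE N^{\rm ret}.
\end{equation}

\subsection{Converse}
Let $\Psi(v)=\sup\{v\,\bE K-D(K)\}$, where the supremum is over admissible laws. This function is convex and does not depend on $q$.
\begin{lemma}\label{lem:conv}
If $v+\Psi(v)\le\Lambda$, then $\CFB\le L-1-v$.
\end{lemma}
\begin{proof}
Extend a policy of length $n$ by setting $X_t=X_n$ for $t>n$. Let $B_1,\dots,B_\nu$ be the blocks that start by time $n$. Since $Y_{n+1}=Y_{n+2}$, their total length lies between $n$ and $n+2$. They contain exactly $N_n$ changes, and they determine $Y^n$. The event $\{\nu\ge i\}$ is determined by $B_1,\dots,B_{i-1}$.

By \eqref{eq:In} and the chain rule, $I_n$ is at most the expected sum, over these blocks, of the conditional quantities $H(B)-\bE N$. By \eqref{eq:id} and the hypothesis, each of them is at most $(L-1-v)(\bE K+1)$. Thus $I_n\le(L-1-v)n+O(1)$.
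\end{proof}

\subsection{Achievability}
We call a policy \emph{regenerative} if it has the following two properties. Its rule depends only on the state and on the outputs of the current block, and commutes with permutations of $\cX$. At the end of every block, the posterior of the state puts a fixed mass on the last output and is uniform on the other symbols.
\begin{lemma}\label{lem:ach}
For a regenerative policy, $\CFB\ge(H(B)-\bE N)/(\bE K+1)$, where $B$ is any block after the first.
\end{lemma}
\begin{proof}
Up to a relabeling of $\cX$, the blocks after the first are i.i.d. The reward $I(X_t,S_{t-1};Y_t|Y^{t-1}=y^{t-1})$ lies in $[0,\log q]$ and is a function of the outputs so far in the relabeled block. Its expected sum over a block is $H(B)-\bE N$. By the renewal-reward theorem, $I_n/n$ tends to the stated ratio.
\end{proof}

\section{Bounds on the Ising Channel}\label{sec:bounds}
Throughout this section, $q\ge9$ unless stated otherwise, and $u=L-1-F(q)$. Definition \eqref{eq:F} can be rewritten as
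\begin{equation}\label{eq:u}
u=\min_{0\le\beta\le1/2}\frac{\Lambda+g(\beta)}{3+2\beta},\qquad\text{that is,}\qquad
\Lambda=\max_{0\le\beta\le1/2}\big\{(3+2\beta)u-g(\beta)\big\}.
\end{equation}
The function $g$ is convex, and $g(\beta)=D(K_\beta)\ge0$, where $\bP(K_\beta=k)=(1+\beta(k-2))2^{-k}$. Since $\Lambda\ge\log\frac89$, we have $u>-0.06$. Also,
\[
g(\tfrac12)=4\kappa-1=0.28853\ldots,\qquad g'(\tfrac12)=8\kappa-2\sigma=1.11176\ldots.
\]
The value $\beta=\frac12$ is optimal in \eqref{eq:u} exactly when $\Lambda\ge2g'(\frac12)-g(\frac12)=1.93\ldots$, that is, when $q\ge33$. In that case $u=(\Lambda+g(\frac12))/4$ and $F(q)=\frac14\log(q(q-1)^2)-\kappa$.

\subsection{Upper Bounds}
The next lemma is proved in Appendix \ref{app:up}.
\begin{lemma}\label{lem:psi}
(a) If $v\ge\sigma$, then $\Psi(v)=3v-g(\frac12)$.

(b) For each $v\ge-0.07$ there is a $\beta\in[0,\frac12]$ such that $\Psi(v)\le(2+2\beta)v-g(\beta)+0.005(3+2\beta)$.
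\end{lemma}
If $q\ge52$, then $u=(\Lambda+g(\frac12))/4>0.733>\sigma$. Part (a) gives $u+\Psi(u)=\Lambda$, so $\CFB\le F(q)$ by Lemma \ref{lem:conv}.

For any $q\ge9$, take $v=u-0.005$. Part (b) and \eqref{eq:u} give
\[
v+\Psi(v)\le(3+2\beta)u-g(\beta)\le\Lambda .
\]
Thus $\CFB\le F(q)+0.005$.

\subsection{Lower Bounds}
The following two lemmas describe Algorithm \ref{alg}. Their proofs are in Appendix \ref{app:low}.
\begin{lemma}\label{lem:def}
The policy of Algorithm \ref{alg} is regenerative and makes no returns. It has $K=J+G_r$, where $r=(1-\theta)/2$, and $J\ge0$ is independent of $G_r$ with $\bP(J\ge j)=\beta2^{1-j}$ for $j\ge1$. Moreover,
\[
\delta\le\frac{0.4\beta}{q-2}\quad\text{if }\theta=\frac1{2q-1},\qquad\qquad
\delta\le\frac{0.6}{q-2}\quad\text{if }\theta=0,\ \beta=\frac12 .
\]
\end{lemma}
\begin{lemma}\label{lem:g}
For $0\le\beta\le\frac12$ we have $g'(\beta)\ge2.2\beta$. If $\theta=\frac1{2q-1}$, then $\bE K=2+2\beta-\frac1q$ and
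\[
D(K)\le g(\beta)-\frac{g'(\beta)-\beta/2}{2q}+\frac1{q(2q-1)} .
\]
\end{lemma}
By Lemma \ref{lem:ach} and \eqref{eq:id}, the policy yields
\begin{equation}\label{eq:gap}
F(q)-\CFB\le\frac{\Delta}{\bE K+1},\qquad \Delta=\Lambda+D(K)+\delta-u(\bE K+1).
\end{equation}

\subsubsection{The case $q\ge33$}
Take $\theta=0$ and $\beta=\frac12$. Then $K$ has the law of $K_{1/2}$, so $\bE K=3$, $D(K)=g(\frac12)$ and $\Delta=\delta$. Therefore
\[
F(q)-\CFB\le\frac{0.15}{q-2}<0.005 .
\]

\subsubsection{The case $9\le q\le32$}
Take $\theta=\frac1{2q-1}$, and let $\beta<\frac12$ be the maximizer in \eqref{eq:u}. Then $2u\le g'(\beta)$, with equality if $\beta>0$. Lemmas \ref{lem:def} and \ref{lem:g} give
\[
\Delta=\frac uq+D(K)-g(\beta)+\delta\le\frac{\beta}{4q}+\frac{0.4\beta}{q-2}+\frac1{q(2q-1)} .
\]
Furthermore, either $\beta=0$ or $\Lambda\ge3u\ge3.3\beta$.

If $q\le11$, then $\beta<0.06$, and so $\Delta<0.012<0.005(3-\frac19)\le0.005(\bE K+1)$.

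If $q\ge12$, the inequality $e^x\ge ex$ gives $(q-1)^2/(8q)=2^\Lambda\ge6.21\beta$. Since $(q-1)^2\le\frac{121}{120}q(q-2)$, we get $\beta\le0.0203(q-2)$. Hence
\begin{align*}
\Delta-0.005(\bE K+1)&\le\frac{0.4\beta}{q-2}+\frac\beta q(0.25-0.01q)+\frac1{q(2q-1)}+\frac{0.005}q-0.015\\
&\le0.00812+0.00264+0.00363+0.00042-0.015<0 .
\end{align*}
In both ranges \eqref{eq:gap} gives $\CFB\ge F(q)-0.005$. This proves Theorem \ref{thm:all} and the feedback part of Theorem \ref{thm:large}.

\subsection{Capacity Without Feedback}
Let $q\ge3$. The state is the last input, so the channel is indecomposable, and $C=\lim_n\frac1n\max_{P_{X^n}}I(X^n;Y^n)$ for any initial state \cite[Secs.~4.6 and 5.9]{Gal}. As in the converse of \cite[Theorem 6]{ASP}, we condition on the coins.

Let $X_1$ be uniform on $\cX\setminus\{s_0\}$, and let each later $X_t$ be uniform on $\cX\setminus\{X_{t-1},X_{t-2}\}$. Then $H(Y^n|X^n)=n$. The indicator $Z_t$ of $\{Y_t=Y_{t-1}\}$ equals one exactly when both $W_{t-1}$ and $W_t$ select $X_{t-1}$. Thus $Z=(Z_2,\dots,Z_n)$ is a function of $Y^n$ and also a function of $W^n$, and
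\[
H(Y^n)=H(Z)+H(Y^n|Z)\ge H(Z)+H(Y^n|W^n).
\]
The ones of $Z$ form a renewal process in which the gap $k+1$ has probability $k2^{-k-1}$. The gap has mean $4$ and entropy $4-4\kappa$, so $H(Z)/n\to1-\kappa$. Each input is selected by at least one coin with probability $3/4$, and has entropy at least $\log(q-2)$ given the earlier inputs. Hence $H(Y^n|W^n)\ge\frac34(n-1)\log(q-2)$.

It follows that $C\ge\frac34\log(q-2)-\kappa$. Together with $C\le\CFB$, this completes the proof of Theorem \ref{thm:large}.

\section{Discussion and Conclusions}\label{sec:disc}
The feedback capacity of the Ising channel is now known to within $0.005$ bit for every alphabet size. For large alphabets its constant term is known exactly, and feedback gains only $O(1/q)$ bit.

We have not found an exact expression for any $q\ge9$. Identity \eqref{eq:id} shows what our argument leaves out: the converse discards the terms $\delta$ and $\bE N^{\rm ret}$, whereas our policy removes only the second. Theorem \ref{thm:strict} excludes the two known candidates for an exact formula. We do not know whether some larger finite Q-graph gives a tight bound for some $q\ge9$.

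\begin{thebibliography}{10}
\bibitem{BB} T.~Berger and F.~Bonomi, ``Capacity and zero-error capacity of Ising channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~36, pp.~173--180, 1990.
\bibitem{EP} O.~Elishco and H.~Permuter, ``Capacity and coding for the Ising channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~9, pp.~5138--5149, 2014.
\bibitem{SR} A.~Sharov and R.~M. Roth, ``On the capacity of generalized Ising channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
\bibitem{ASP} Z.~Aharoni, O.~Sabag, and H.~H. Permuter, ``Reinforcement learning evaluation and solution for the feedback capacity of the Ising channel with large alphabet,'' arXiv:2008.07983, 2020. Journal version: ``Feedback capacity of Ising channels with large alphabet via reinforcement learning,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~9, 2022. Theorem numbers refer to the arXiv version.
\bibitem{SPP} O.~Sabag, H.~H. Permuter, and H.~D. Pfister, ``A single-letter upper bound on the feedback capacity of unifilar finite-state channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~3, pp.~1392--1409, 2017.
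\bibitem{HSAP} B.~Huleihel, O.~Sabag, Z.~Aharoni, and H.~H. Permuter, ``The duality upper bound for finite-state channels with feedback,'' arXiv:2401.05102, 2024. See also O.~Sabag and H.~H. Permuter, \emph{Proc. Int. Zurich Seminar}, 2020, pp.~68--72.
\bibitem{Mono} D.~Tsur, O.~Sabag, N.~Kashyap, H.~Permuter, and G.~Kramer, ``Directed information: Estimation, optimization and applications in communications and causality,'' arXiv:2602.09711, 2026.
\bibitem{KM} Y.~Kanoria and A.~Montanari, ``Optimal coding for the binary deletion channel with small deletion probability,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~10, 2013.
\bibitem{PCVW} H.~H. Permuter, P.~Cuff, B.~Van Roy, and T.~Weissman, ``Capacity of the trapdoor channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~7, pp.~3150--3165, 2008.
\bibitem{Gal} R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.
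\end{thebibliography}

\appendices
\section{Estimates for the Upper Bounds}\label{app:up}
\begin{proof}[Proof of Lemma \ref{lem:psi}]
Let $(\mu_j)$ be bounded and nonnegative, and put $e_k=vk+\mu_k-\sum_{j<k}\mu_j$. For an admissible $K$,
\begin{align}
v\,\bE K-D(K)&\le v\,\bE K-D(K)+\sum_j\mu_j\big(2^{-j}-\bP(K>j)+\bP(K=j)\big)\nonumber\\
&=\sum_j\mu_j2^{-j}+\bE e_K-D(K)\le\sum_j\mu_j2^{-j}+\log\sum_k2^{e_k-k}.\label{eq:dual}
\end{align}
The last step is Gibbs' inequality, with equality when $\bP(K=k)$ is proportional to $2^{e_k-k}$.

(a) Let $\eta_k=\sum_{i\ge0}2^{-i-1}\log(1+\frac1{k+i})$. This sequence is positive and decreasing, $\eta_1=\sigma$, and $2\eta_k-\eta_{k+1}=\log(1+\frac1k)$. For $v\ge\sigma$ we may take $\mu_k=v-\eta_k$. Then
\[
e_{k+1}-e_k=v+\mu_{k+1}-2\mu_k=\log(1+\tfrac1k),
\]
so $2^{e_k-k}$ is proportional to $k2^{-k-1}$, the law of $K_{1/2}$. This law satisfies \eqref{eq:adm} with equality for every $j$. Both inequalities in \eqref{eq:dual} are therefore equalities for it, and $\Psi(v)=3v-g(\frac12)$.

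(b) Take $\mu_j=\mu$ for $j\ge i$ and $\mu_j=0$ for $j<i$. With $x=2^{v-1}<1$, \eqref{eq:dual} becomes
\[
\Psi(v)\le\mu2^{1-i}+\log\Big(\sum_{k=1}^{i-1}x^k+\frac{2^\mu x^i}{1-2^{-\mu}x}\Big).
\]
We use $\mu=0$ at $v=-0.07,\ 0.125,\ 0.3$, where the bound is $-\log(2^{1-v}-1)$. We use $(\mu,i)=(0.2,4)$ at $v=0.4$, and $(\mu,i)=(0.2,3)$ at $v=0.5$. Let $\ell_\beta(v)$ denote the right side of the inequality in (b). Evaluation gives the following bounds.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Range of $v$ & $\beta$ & $g(\beta)\le$ & $\Psi$ at the endpoints $\le$ & $\ell_\beta$ at the endpoints $\ge$\\ \hline
$[-0.07,\,0.125]$ & $0$ & $0$ & $-0.1367,\ 0.2619$ & $-0.1250,\ 0.2650$\\
$[0.125,\,0.3]$ & $1/5$ & $0.0504$ & $0.2619,\ 0.6793$ & $0.2666,\ 0.6866$\\
$[0.3,\,0.4]$ & $1/3$ & $0.1331$ & $0.6793,\ 0.9461$ & $0.6852,\ 0.9518$\\
$[0.4,\,0.5]$ & $2/5$ & $0.1883$ & $0.9461,\ 1.2287$ & $0.9507,\ 1.2307$\\
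$[0.5,\,\infty)$ & $1/2$ & $0.2886$ & $1.2287$ & $1.2314$\\ \hline
\end{tabular}
\end{center}
Since $\Psi$ is convex and $\ell_\beta$ is affine, the claim holds on each bounded interval. On the last interval, $\bE K\le3$ implies $\Psi(v)\le\Psi(0.5)+3(v-0.5)$, and $\ell_{1/2}$ has slope $3$.
\end{proof}

\section{Estimates for the Lower Bounds}\label{app:low}
\begin{proof}[Proof of Lemma \ref{lem:def}]
\emph{Structure of a block.} The policy makes no returns by construction, so a block can only end after an input that is not hidden. At that step, the new state equals the repeated output with weight $\theta$, and equals each other symbol with weight $\frac{1-\theta}{2(q-1)}$. The posterior at the end of a block is thus uniform on $\cX$ if $\theta=\frac1{2q-1}$. It is uniform on the complement of the last output if $\theta=0$. In both cases the policy is regenerative.

The first input is hidden with probability $\beta$, and a hidden input is followed by another with probability $\frac12$. After an input that is not hidden, the block continues with probability $r$, and the next input is then not hidden either. So the hidden inputs among $X_1,\dots,X_K$ are $X_1,\dots,X_J$, and $K=J+G_r$ as stated. The pair $(J,K)$ is determined by the coins and the decisions whether to change. It is independent of the uniform selections of symbols.

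\emph{An entropy estimate.} Let $m\ge7$ and $w\in[0,1]$. Consider the law on $m+1$ symbols that gives mass $w/m$ to one symbol and equal masses to the others. In nats, its entropy falls short of $\ln(m+1)$ by
\[
\phi(w)=\ln\Big(1+\frac1m\Big)+\frac wm\ln w+\Big(1-\frac wm\Big)\ln\Big(1-\frac wm\Big).
\]
Fix $j\ge1$, condition on $J\ge j$, and let $w=\bP(J=j\,|\,J\ge j,K)$. The same argument covers $j=0$ when $\beta=\frac12$. Then $\bE w=\frac12$. Given $K=j+n$, the probability of $J=j+l$ is proportional to $(2r)^{-l}$ for $0\le l<n$. As $2r\le1$, this gives $w\le1/n$. Consequently,
\[
\bE[w\ln w]=\bE\big[\mathbf 1\{J=j\}\ln w\big]\le-\tfrac12\bE\ln G_r=-\tfrac12\sum_{n\ge1}r^n\ln(1+\tfrac1n)<-0.225,
\]
where we used $r\ge\frac8{17}$ and four terms of the series.

Put $x=1/m$. By convexity, the last term of $\phi(w)$ is at most $w(1-x)\ln(1-x)$. Also,
\[
\ln(1+x)+\tfrac12(1-x)\ln(1-x)\le\frac x2-\frac{x^2}4+\frac{7x^3}{12}\le\frac x2 .
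\]
Hence $\bE\phi(w)\le0.275/m$ nats, which is less than $0.4/m$ bits.

\emph{The deficiency.} Expand $H(B|K)$ by the chain rule. In the term of $Y_{j+1}$, where $1\le j<K$, condition also on whether $J\ge j$. This can only reduce the entropy.

If $J<j$, or if $j=1$, then $Y_{j+1}$ is uniform on $\cX\setminus\{Y_j\}$, and nothing is lost relative to $L$. If $J\ge j\ge2$, the hidden input $X_j$ is uniform on $\cX\setminus\{Y_j,Y_{j-1}\}$. The output $Y_{j+1}$ equals $X_j$ when $J>j$, and is uniform on $\cX\setminus\{X_j,Y_j\}$ when $J=j$. Its conditional law on $\cX\setminus\{Y_j\}$ is therefore the law considered above, with $m=q-2$ and special symbol $Y_{j-1}$. Since $\sum_{j\ge2}\bP(J\ge j)=\beta$, these terms contribute at most $0.4\beta/(q-2)$ to $\delta$.

It remains to treat $Y_1$. If $\theta=\frac1{2q-1}$, it is uniform on $\cX$ and independent of $K$. If $\theta=0$ and $\beta=\frac12$, its law given $K$ is again of the above form, with $j=0$, $m=q-1$, and the last output of the preceding block as the special symbol. This adds at most $0.4/(q-1)$ to $\delta$.
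\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:g}]
Let $f(x)=\log(1+\beta(x-2))$. Let $A_i$ be the mean of $f$ at a sum of $i$ independent copies of $G$. The law of $K_\beta$ is the mixture of those of $G$ and $G+G'$ with weights $1-\beta$ and $\beta$. Hence
\[
g(\beta)=\bE f(K_\beta),\qquad g'(\beta)=\sum_k(k-2)2^{-k}f(k)=A_2-A_1 .
\]

\emph{The derivative.} The function
\[
h(\beta)=\frac{g'(\beta)}\beta=\log e\sum_k2^{-k}(k-2)^2\int_0^1\frac{dt}{1+t\beta(k-2)}
\]
is convex on $(0,\frac12]$. We have $h(\frac12)=2.2235\ldots$ and $g''(\frac12)=8-4\log e=2.2292\ldots$. So $h'(\frac12)=2(g''(\frac12)-h(\frac12))$ lies in $(0,0.012)$. The tangent at $\frac12$ shows that $h>2.2$.

\emph{A second difference.} For $\beta>0$,
\[
2A_2-A_1-A_3=\bE\int_0^{G'}\!\!\int_0^{G''}\frac{\log e}{(G+s+t-2+1/\beta)^2}\,ds\,dt ,
\]
which increases with $\beta$. At $\beta=\frac12$ it equals $16\kappa-3\sigma-\sum_k\binom{k-1}2 2^{-k}\log k$. Here $16\kappa-3\sigma<2.957$, and the terms with $k\le15$ sum to more than $2.46$. So $2A_2-A_1-A_3\le\frac12$, and
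\begin{equation}\label{eq:inc}
\bE\big[f(K_\beta+G'')-f(K_\beta)\big]=g'(\beta)-\beta(2A_2-A_1-A_3)\ge g'(\beta)-\beta/2 .
\end{equation}

\emph{The divergence.} Now $r=\frac{q-1}{2q-1}$, so $\bE G_r=2-\frac1q$, while $\bE J=2\beta$. We have $D(K)=D_{KL}(P_K\|P_{K_\beta})+\bE f(K)$. The variable $K_\beta$ has the law of $J+G$. By data processing and the bound $H_2(r)\ge4r(1-r)$ on the binary entropy,
\[
D_{KL}(P_K\|P_{K_\beta})\le D(G_r)=(1-H_2(r))\,\bE G_r\le\frac1{q(2q-1)} .
\]
Let $\xi$ be an independent Bernoulli variable with mean $\frac1{2q}$. Comparing generating functions shows that $G_r+\xi G'$ has the law of $G$, so we may take $K_\beta=K+\xi G'\ge K$. Since $f$ is concave,
\[
g(\beta)-\bE f(K)=\frac1{2q}\bE\big[f(K+G'')-f(K)\big]\ge\frac1{2q}\bE\big[f(K_\beta+G'')-f(K_\beta)\big].
\]
Together with \eqref{eq:inc}, this proves the lemma.
\end{proof}

\section{Strictness of the Earlier Bounds}\label{app:strict}
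\begin{proof}[Proof of $R_0(q)<\CFB$ in Theorem \ref{thm:strict}]
Let $\rho=R_0(q)$, so that $p=2^{-2\rho}$ and $\frac{1-p}{q-1}=2^{-3\rho/2}$. Then $2^{\rho/2}$ is the positive root of $x^4-(q-1)x-1$. This polynomial is negative at $x=2$ when $q\ge9$, so $\rho>2$.

Consider the following policy. At the first use of a block, change the input with probability $t$. At later uses, keep a hidden input, and change any other input with probability $1-p$. Every change is to a uniformly chosen different symbol. For $t=0$ this is the policy of \cite{ASP}. For every $t$ it makes no returns, and it is regenerative with mass $z=\frac{2p}{1+p}$ on the last output $y_0$ of the preceding block.

Let $P_t$ be the law of a block. Multiplying the transition probabilities for $t=0$ gives
\[
-\log P_0(B)=\rho(K+1)+2(K-1)+\big(\tfrac\rho2-1\big)\big(K-1-\mathbf 1\{Y_1\ne y_0\}\big).
\]
Under $P_t$ we have $\bE K-1=1-z+\frac t2$ and $\bP(Y_1=y_0)\ge z(1-\frac t2)$. By Lemma \ref{lem:block},
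\[
H(B)-\bE N-\rho(\bE K+1)\ge\big(\tfrac\rho2-1\big)(1-z)\frac t2-D_{KL}(P_t\|P_0).
\]
Now $P_t=(1-t)P_0+tP_1$. The ratio $P_1/P_0$ is bounded, because the two laws have the same transitions after the second output. So the divergence is $O(t^2)$, and the right side is positive for small $t>0$. Lemma \ref{lem:ach} gives $\CFB>\rho$.
\end{proof}

\begin{proof}[Proof of $\CFB<U_0(q)$ in Theorem \ref{thm:strict}]
Let $p=q/\lambda^2$, so that $p+\frac{q-1}{4\lambda}=1$. We use the test distribution $T$ behind the bound $U_0$ in \cite{ASP}. It is uniform at the first output of a block. At later outputs it gives probability $p$ to a repetition and $\frac1{4\lambda}$ to each other symbol. Then
\[
-\log T(B)=U_0(K+1)+2(K-1).
\]
Extend the policy and sum over the blocks as in Lemma \ref{lem:conv}. By \eqref{eq:In} and Lemma \ref{lem:block},
\[
I_n\le U_0(n+2)-D_{KL}(P_{Y^n}\|T)-\bE[\text{number of returns up to time }n].
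\]

Split the two subtracted terms into windows of nine consecutive uses, each conditioned on the earlier outputs. There are finitely many possibilities for the preceding output and for whether the window starts a block. For each of them, the contribution of the window is a nonnegative continuous function of the initial posterior and of nine kernels, which range over a compact set. If this function never vanishes, it is at least some $\varepsilon>0$, and $\CFB\le U_0-\varepsilon/9$.

Suppose, then, that it vanishes. In the window there are no returns and the outputs have law $T$, so every output string has positive probability. Choose $c$ different from the output before the window and $d\ne c$, and condition on the first three outputs being $c,d,c$. None of them ends a block. After $d$ the state is not $c$, since that would require a return. So the third output equals the third input, and the state is now known to be $c$. The next output is then $c$ with probability at least $\frac12$. For $q\ge10$ we have $(q-1)^2>8q$, which is equivalent to $p<\frac12$. This is a contradiction.

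It remains to treat $q=9$, where $\lambda^2=11+2\sqrt{10}=17.32\ldots$. We need two observations.

First, suppose that inside a block the last output is $y$ and the last input is hidden with probability $b$. Let $a$ be the probability that it is not hidden and is changed next. As there are no returns, $p=1-b-a/2$. After a repetition, the posterior probability of the state $y$ is therefore
\[
\frac{1-b-a}p=2-\frac{\lambda^2(1-b)}9 .
\]

Second, suppose that a block starts with posterior $\pi$. Let $b_x$ be the probability that its first input is hidden, given that its first output is $x$. Since that output is uniform,
\[
\frac19=\pi(x)-\frac{b_x}9+\frac12\bP(X_0\ne x,\,X_1=x),\qquad
0\le\frac12\bP(X_0\ne x,\,X_1=x)\le\frac19\sum_{s\ne x}b_s .
\]
Hence $b_x\ge9\pi(x)-1$ and $\sum_{s\ne x}b_s\ge1-9\pi(x)$.

After $c,d,c$ we have $b=0$. A fourth output $c$ ends the block and gives $1-9\pi(c)=\lambda^2-17$. So some $x\ne c$ has $b_x\ge(\lambda^2-17)/8>0.04$. Take the remaining five outputs equal to $x$. After the first of them, $b>0.04$. By the two observations, each further pair of outputs replaces $b$ by a number that is at least $\lambda^2b-(\lambda^2-17)$. This gives $b>0.36$ and then $b>1$, which is impossible.
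\end{proof}

\end{document}
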